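\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{frontmatter}

\title{Black-bounce spacetime and galactic kinematics: determining the bounce
parameter without a mass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent fit to the rotation curve of NGC~7331 gave $a=1.035\pm0.119$~kpc for
the bounce parameter of the black-bounce spacetime. We show that this value is
not a measurement of $a$, and we derive tests that need no mass decomposition.
First, we trace light from a disc through the geometry. The observed rotation
curve has a central hole instead of a solid-body core, and outside the hole $a$
is degenerate with the mass profile. Second, we prove that the two-dimensional
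velocity field removes the degeneracy. In any static spherical spacetime, the
caustic-free redshift map of an inclined, differentially rotating disc
determines the rotation law and both metric functions on the disc. The parameter
$a$ then follows in closed form from the curvature of one contour. Third, we
prove two sharp upper bounds on $a$, one from the velocity drift of a single
maser and one from the brightness profile of an oblate galaxy. Near-infrared
photometry excludes the kiloparsec value for NGC~7331. A brightness decline
between $0.2''$ and $0.5''$, on scales resolved by the Hubble Space Telescope,
implies $a<53$~pc. The published maser kinematics of NGC~4258 give
$a\lesssim0.26$~pc in that galaxy, whatever the shape of the throat.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

General relativity predicts that gravitational collapse ends in a singularity
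under broad conditions \cite{Penrose}. Regular black holes
\cite{Bardeen,Hayward} model the removal of the singularity by introducing a new
length. In the \emph{black-bounce} spacetime of Simpson and Visser \cite{SV},
this length is the smallest areal radius, the \emph{bounce parameter} $a$. An
object of mass $M$ is a black hole for $a<2M$ and a traversable wormhole for
$a>2M$.

Most limits on $a$ come from individually tracked orbits and signals. These
include Solar System tests \cite{Ovejero,Santos} and the stars around Sgr~A*
\cite{DellaMonica,Silva}. Quasar lensing limits the abundance of massless
wormholes with radii of $10$--$10^4$~pc \cite{Takahashi}, but it does not test a
chosen galaxy. Rahaman, Sanyal and Ray \cite{RSR} proposed to use galactic
kinematics. They added a black-bounce term to a disc, a bulge and a halo, fitted
the eight parameters to NGC~7331, and obtained $a=1.035\pm0.119$~kpc.

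There is a known obstacle to this programme. Circular velocities fix the time
component of a static spherical metric and leave the radial component free
\cite{Lake}. The usual remedy is to add the lensing of background sources
\cite{FaberVisser}. Written in terms of the areal radius, the black-bounce
metric contains $a$ only in its radial component. Accordingly, its circular
orbits \cite{Stuchlik} and the frequency shifts derived from them \cite{Ovgun}
are controlled by the areal radius, as in the Schwarzschild case.

In this paper we use the fact that a disc is lensed by the spacetime in which it
rotates. Its velocity field labels each ring and so records how the image of
that ring is deformed. Redshift maps \cite{Luminet} and images of discs around
wormholes \cite{Paul} have been computed for given metrics. We solve the inverse
problem and obtain the metric from the map, with no background source. We also
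derive bounds that apply when only a few masers or a brightness profile are
available. To our knowledge the inversion, the formula for $a$ and these bounds
are new.

Section~\ref{sec:metric} sets out the geometry and Section~\ref{sec:tests}
derives four tests. Section~\ref{sec:obs} applies them to NGC~7331 and NGC~4258.
The results are compared in Section~\ref{sec:results}, and
Section~\ref{sec:conc} concludes. We set $G=c=1$.

\section{The Black-Bounce Metric}
\label{sec:metric}

\subsection{Line element}

To allow for surrounding matter, we consider the family
\begin{equation}
ds^2=-N^2dt^2+\frac{h^2}{N^2}\,dx^2+R^2(d\theta^2+\sin^2\!\theta\,d\phi^2),
\qquad R=\sqrt{x^2+a^2}.
\label{eq:family}
\end{equation}
The smooth functions $N(x)$ and $h(x)$ lie in $(0,1]$ and tend to $1$ as
$x\to+\infty$, where the observer is. They are otherwise arbitrary. The metric
of Ref.~\cite{SV} has $h=1$ and $N^2=1-2M/R$. If there is a horizon, we work
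outside it. With $d\ell=h\,dx/N^2$ and $\rho=R/N\ge a$, the metric takes the
optical form
\begin{equation}
ds^2=N^2\left[-dt^2+d\ell^2+\rho^2(d\theta^2+\sin^2\!\theta\,d\phi^2)\right].
\label{eq:optical}
\end{equation}
Every static spherical metric can be written in this form.

In a galaxy the potentials are of order $v^2\lesssim10^{-5}$, whereas $a/R$ can
be of order one. By the \emph{galactic limit} we mean that $N=h=1$ in the ray
equations, with $a$ kept exactly. The rays are then those of the Ellis wormhole
\cite{Ellis}. This limit drops the bending of light by the ordinary matter of
the galaxy, as rotation-curve studies normally do. We indicate each use of it.

\subsection{Circular orbits}

An emitter on a circular orbit with angular velocity $\Omega$ has
\begin{equation}
v=\rho\Omega,\qquad U\equiv\frac{dt}{d\tau}=\frac{1}{N\sqrt{1-v^2}}.
\label{eq:U}
\end{equation}
The orbit is geodesic when $\partial_x(N^2-\Omega^2R^2)=0$ at fixed $\Omega$.
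For $x\neq0$ this gives
\begin{equation}
v^2=\frac{R\,N_x}{N\,R_x},
\label{eq:geo}
\end{equation}
where coordinate subscripts denote derivatives. For the metric of
Ref.~\cite{SV} one recovers the known relations $\Omega^2=M/R^3$ and
$v^2=M/(R-2M)$, which do not contain $a$.

Ref.~\cite{RSR} instead uses $v^2=x\Phi_x=Mx^2/R^3$, with $\Phi=-M/R$, and
treats $x$ as the projected radius. That force balance holds in flat space. In
the geometry (\ref{eq:family}) the centrifugal acceleration is $v^2R_x/R$, and
Eq.~(\ref{eq:geo}) gives $v^2=(R^2/x)\Phi_x=M/R$ in a weak field. The fitted
core is produced entirely by the extra factor $x^2/R^2$.

\subsection{Light rays and frequency shifts}

Let the disc lie in the plane $\theta=\pi/2$ and have inclination $i$. We label
rays by the sky coordinates $(X,Y)=b(\cos\chi,\sin\chi)$, where $b$ is the
impact parameter. The $X$ axis is the major axis, and $Y>0$ is the far side. We
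assume that the distance, centre, position angle and systemic redshift are
known.

Follow a ray backwards from the observer. Let $s$ be its optical length, $\psi$
the angle it has swept about the centre, and $\xi\in(0,\pi)$ the angle between
the photon momentum and the outward radial direction. With $\rho'=d\rho/d\ell$,
the geodesic equations are
\begin{equation}
\frac{d\ell}{ds}=-\cos\xi,\quad
\frac{d\psi}{ds}=\frac{\sin\xi}{\rho},\quad
\frac{d\xi}{ds}=\frac{\rho'\sin\xi}{\rho},\quad
b=\rho\sin\xi .
\label{eq:rays}
\end{equation}
A ray with $b<a$ has no turning point, since $\rho\ge a$. For such a ray,
\begin{equation}
\psi(\ell,b)=\int_\ell^\infty\frac{b\,d\ell}{\rho\sqrt{\rho^2-b^2}} .
\label{eq:psi}
\end{equation}

Each ray stays in the plane containing the line of sight and the sky direction
$\chi$. Along it,
\begin{equation}
\cos\theta=\cos i\cos\psi+\sin i\sin\chi\sin\psi .
\label{eq:theta}
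\end{equation}
The \emph{direct image} consists of the rays that meet the disc with
$0<\psi<\pi$. For $0<i<\pi/2$ they do so at
\begin{equation}
\psi=\frac{\pi}{2}+\arctan(Ty),\qquad T=\tan i,\quad y=\sin\chi .
\label{eq:cross}
\end{equation}
The axial angular momentum of a photon of unit energy is $-X\sin i$. The
frequency shift is therefore \cite{Luminet}
\begin{equation}
Z\equiv1+z=U(1+V),\qquad V=\Omega X\sin i .
\label{eq:Z}
\end{equation}
Up to terms of order $v^2$, $V$ is the usual line-of-sight velocity.

\section{Kinematic and Photometric Tests}
\label{sec:tests}

Let $K(k)$ be the complete elliptic integral of the first kind with modulus $k$,
and put $\Gamma(k)=kK(k)$. This function increases from $0$ to $\infty$ on
$[0,1)$. We define two constants by
\begin{equation}
\Gamma(\kappa_1)=\frac{\pi}{4},\quad\kappa_1\simeq0.470;\qquad
\Gamma(\kappa_2)=\frac{\pi}{2},\quad\kappa_2\simeq0.793 .
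\end{equation}

\subsection{The rotation curve}

\begin{theorem}\label{th:hole}
In the metric (\ref{eq:family}), every ray with $0<b<a$ satisfies
$\psi<2\Gamma(b/a)$, and it satisfies $\psi\le\Gamma(b/a)$ while $x\ge0$. Hence,
for $0<i<\pi/2$, no light from the disc reaches the major axis at
$|X|\le\kappa_1a$. No light from the part $x\ge0$ reaches it at
$|X|<\kappa_2a$. Both constants are optimal.
\end{theorem}

\begin{proof}
Put $k=b/a$ and $x=a\cot\sigma$, with $0<\sigma<\pi$. Since $N,h\le1$,
Eq.~(\ref{eq:psi}) gives
\begin{equation}
\psi=\int_x^\infty\frac{b\,h\,dx}{R\sqrt{R^2-b^2N^2}}
\le k\int_0^\sigma\frac{d\sigma}{\sqrt{1-k^2\sin^2\sigma}} .
\end{equation}
The right side equals $\Gamma(k)$ at $\sigma=\pi/2$ and tends to $2\Gamma(k)$ as
$\sigma\to\pi$. By Eq.~(\ref{eq:theta}), a ray on the major axis first meets the
disc at $\psi=\pi/2$. The inequality above is an equality for $N=h=1$, which
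proves optimality.
\end{proof}

In the galactic limit, $u=b/R$ obeys $(du/d\psi)^2=(1-u^2)(1-a^2u^2/b^2)$. The
rays are the known elliptic curves \cite{Chetouani,Muller}
\begin{equation}
R=\frac{b}{\sn(\psi,a/b)} .
\label{eq:sn}
\end{equation}
For any rotation law, the curve observed on the major axis is thus
\begin{equation}
V(X)=X\sin i\;\Omega\!\left(R=\frac{X}{\sn(\pi/2,a/X)}\right),
\qquad X\ge\kappa_2a .
\label{eq:curve}
\end{equation}
For small $k$ we have $K-\pi/2=\pi k^2/8+O(k^4)$, and so
$\sn(\pi/2,k)=\cd(K-\pi/2,k)=1-\pi^2k^4/128+O(k^6)$. With $\Omega^2=M/R^3$ this
gives
\begin{equation}
V^2=\frac{M\sin^2 i}{X}\sn^3\!\left(\frac{\pi}{2},\frac aX\right)
=\frac{M\sin^2 i}{X}\left[1-\frac{3\pi^2}{128}\frac{a^4}{X^4}
+O\!\left(\frac{a^6}{X^6}\right)\right].
\label{eq:kepler}
\end{equation}
The departure from Kepler's law is of fourth order in $a$, whereas it is of
second order in the model of Ref.~\cite{RSR}. At $X=2a$ the velocity is $0.7\%$
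below the Keplerian value, compared with $15\%$ in that model.

Even the correct curve cannot separate $a$ from the mass profile. For
$X\ge\kappa_2a$ the ray meets the disc before any turning point, so
\begin{equation}
\frac{\pi}{2}=\int_R^\infty
\frac{X\,d\tilde R}{\sqrt{(\tilde R^2-a^2)(\tilde R^2-X^2)}} .
\end{equation}
The integral increases with $X$ and decreases with $R$. Hence $X\mapsto R$ is
strictly increasing, and Eq.~(\ref{eq:curve}) can be solved for $\Omega(R)$.
Any curve measured at $X\ge X_0$ is therefore reproduced exactly by every
$a\le X_0/\kappa_2$, with the potential given by $d\Phi/dR=R\Omega^2$.

\subsection{The velocity field}

We now take an arbitrary metric (\ref{eq:optical}) and an annulus of the disc,
with $0<i<\pi/2$. Its direct image is called \emph{regular} if each point sends
exactly one direct ray to the observer, and if the impact parameter
$B(\ell,\psi)$ of that ray is smooth with $B_\ell>0$. This expresses the absence
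of caustics. It holds in the galactic limit, where the surface
$d\ell^2+\rho^2d\psi^2$ has curvature $-a^2/R^4\le0$ and the rays cannot focus.

The emission angle is then a field $\xi(\ell,\psi)$, with $B=\rho\sin\xi$.
Differentiating it along a ray and using Eq.~(\ref{eq:rays}) gives
$-\cos\xi\,\xi_\ell+\rho^{-1}\sin\xi\,\xi_\psi=\rho^{-1}\rho'\sin\xi$. Therefore
\begin{equation}
B_\ell=\sin\xi\;\xi_\psi=-\partial_\psi\cos\xi,
\qquad B_\psi=\rho\cos\xi\;\xi_\psi .
\label{eq:transport}
\end{equation}
In particular $\xi_\psi>0$. So $B$ is not constant on any ring, and it has at
most one critical point in $\psi$. At that point $\xi=\pi/2$ and $B$ attains its
maximum $B=\rho$. If the point has $|y|<1$, we call it the \emph{apex} of the
ring.

\begin{theorem}\label{th:inverse}
Consider an annulus with a regular direct image in a static spherical spacetime,
and suppose that $d\Omega/d\ell\ne0$. If $i$ is known, the map $Z(X,Y)$
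determines $\Omega(\ell)$, $N(\ell)$ and $\rho(\ell)$ on the annulus, up to the
origin of $\ell$. If at least one ring has an apex, the map also determines $i$.
No field equations are assumed, and the orbits need not be geodesic.
\end{theorem}

\begin{proof}
\emph{Rings.} The rays at $(\pm X,Y)$ have the same $b$ and $y$. By
Eq.~(\ref{eq:cross}) they come from the same ring. Writing $Z_\pm=Z(\pm X,Y)$,
we obtain from Eq.~(\ref{eq:Z})
\begin{equation}
U=\frac{Z_++Z_-}{2},\qquad
\lambda\equiv\Omega\sin i=\frac{1}{X}\,\frac{Z_+-Z_-}{Z_++Z_-} .
\label{eq:split}
\end{equation}
These extend to $X=0$ by continuity. Since $\Omega$ is strictly monotonic, the
contours of $\lambda$ are the images of the rings. The data thus give
$B(\lambda,y)$ and $U(\lambda)$. We write $\dot\ell=d\ell/d\lambda$, so that
$B_\lambda=\dot\ell B_\ell$.

\emph{Inclination.} On a ring with an apex at $y_*$, we know $\rho=B(y_*)$ and
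hence $\cos\xi=\sgn(y_*-y)\sqrt{1-B^2/\rho^2}$. Equation~(\ref{eq:cross}) gives
$\partial_\psi=(T^{-1}+Ty^2)\,\partial_y$. The first identity in
Eq.~(\ref{eq:transport}) becomes
\begin{equation}
-\frac{B_\lambda}{\partial_y\cos\xi}=\frac{\dot\ell}{T}\,(1+T^2y^2).
\end{equation}
The left side is measured. It is linear in $y^2$, and the ratio of its slope to
its intercept is $\tan^2 i$.

\emph{Optical metric.} Once $i$ is known, so is $\psi$ at every point. Dividing
the two identities in Eq.~(\ref{eq:transport}) gives
$BB_\psi/B_\ell=\rho^2\cos\xi$. On every ring, therefore,
\begin{equation}
\left(\frac{BB_\psi}{B_\lambda}\right)^2
=\frac{\rho^2}{\dot\ell^{\,2}}\,(\rho^2-B^2).
\label{eq:line}
\end{equation}
As $B$ varies along the ring, the measured left side is a linear function of
$B^2$. Its zero gives $\rho^2$, and its slope then gives $\dot\ell^{\,2}$. The
sign of $\dot\ell$ is that of $B_\lambda$.

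\emph{Lapse.} Finally $\Omega=\lambda/\sin i$, and Eq.~(\ref{eq:U}) gives
$N=U^{-1}(1-\rho^2\Omega^2)^{-1/2}$.
\end{proof}

Differential rotation is essential. In a rigidly rotating geodesic disc $U$ is
constant, and the map $Z=U(1+\Omega X\sin i)$ is independent of the light
paths.

For a black bounce, one contour is enough to find $a$.

\begin{corollary}\label{cor:a}
Let a ring in a regular image move geodesically in the metric
(\ref{eq:family}), with $h=1$ and arbitrary $N$. If the ring has an apex, then
\begin{equation}
\boxed{\,a^2=\frac{B^2}{U^2(1-v^2)}+\frac{B\,B_{\psi\psi}}{(1-v^2)^2}\,},
\qquad v=\frac{\lambda B}{\sin i},
\label{eq:aexact}
\end{equation}
with all quantities evaluated at the apex.
\end{corollary}

\begin{proof}
At the apex $\xi=\pi/2$ and $B=\rho$. Differentiating $B=\rho\sin\xi$ there
gives $B_\ell=\rho'$ and $B_{\psi\psi}=-\rho\,\xi_\psi^2$. By
Eq.~(\ref{eq:transport}), $\xi_\psi=\rho'$. Hence in any static spherical metric
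\begin{equation}
-BB_{\psi\psi}=\rho^2\rho'^2 .
\end{equation}
For the metric (\ref{eq:family}), Eq.~(\ref{eq:geo}) gives
$h\rho'=NR_x-RN_x=NR_x(1-v^2)$. Thus $h\rho\rho'=x(1-v^2)$, and
\begin{equation}
a^2=R^2-x^2=N^2B^2+\frac{h^2BB_{\psi\psi}}{(1-v^2)^2} .
\label{eq:ah}
\end{equation}
Now set $h=1$ and eliminate $N$ with Eq.~(\ref{eq:U}).
\end{proof}

Equation~(\ref{eq:ah}) shows that a departure of $h$ from $1$ of order $v^2$
changes $a^2$ only by $O(v^2R^2)$. In the galactic limit the apex position
$\psi_*$ supplies a second relation, through Eq.~(\ref{eq:sn}):
\begin{equation}
a^2=B\,(B+B_{\psi\psi}),\qquad K(a/B)=\psi_* .
\label{eq:agal}
\end{equation}
In flat space $B=R\sin\psi$, and both relations return $a=0$. A ring with $x>0$
has an apex when $K(a/R)<\pi/2+i$. For $i=76^\circ$ this includes all rings with
$R>1.03\,a$.

Since $\psi_*-\pi/2\simeq\pi a^2/8R^2$, the effect is of second order in $a$. It
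moves both ends of each contour of $V/X$ towards the far side. In flat space a
bar or an antisymmetric warp preserves $V(-X,-Y)=-V(X,Y)$, so neither can
imitate this pattern. A lopsided disc could do so. That possibility can be
checked, because all rings must return the same $a$.

\subsection{Velocity drift in an edge-on disc}

Maser discs are seen nearly edge-on and provide isolated features instead of a
map. However, the drift $\dot V$ of each feature in the observer's time can be
measured. For a feature with $V\neq0$, define
\begin{equation}
\mathcal A=(1+V)\,\frac{b\,|\dot V|}{V^2}.
\end{equation}
In flat space, $\mathcal A$ is the tangent of the angle between the feature and
the midline of the disc.

\begin{theorem}\label{th:drift}
Let $\rho\ge a$ everywhere in the metric (\ref{eq:optical}). Suppose that an
emitter on an edge-on circular orbit is seen in its direct image with
$\mathcal A<1/\pi$. Then
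\begin{equation}
a\le\frac{b}{\sqrt{1-\pi\mathcal A}} .
\label{eq:drift}
\end{equation}
The emitter may have any angular velocity and may lie on either side of the
throat. The bound is optimal in this class of metrics.
\end{theorem}

\begin{proof}
The claim is trivial if $b\ge a$, so let $b<a$. Along the orbit $\ell$ is fixed,
$|d\psi/dt|=|\Omega|$ and $|V|=|\Omega|b$. The observer's time satisfies
$dt_{\rm obs}=Z\,d\tau=(1+V)\,dt$. It follows that
$\mathcal A=1/(b\,\partial_b\psi)$. Differentiating Eq.~(\ref{eq:psi}) gives
\begin{equation}
b\,\partial_b\psi=\int_\ell^\infty\frac{\rho^2}{\rho^2-b^2}\,
\frac{b\,d\ell}{\rho\sqrt{\rho^2-b^2}}\le\frac{\psi}{1-b^2/a^2} .
\end{equation}
Since $\psi<\pi$, we get $\pi\mathcal A>1-b^2/a^2$, which gives
Eq.~(\ref{eq:drift}). Equality is approached when $\psi\to\pi$ and almost all of
$\psi$ is accumulated in a cylindrical throat $\rho=a$. For $b/a\to0$ the angle
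swept outside such a throat is negligible. For fixed $b/a$ it can be made
arbitrarily small by letting $\rho$ rise steeply at the mouth.
\end{proof}

The hypothesis $\rho\ge a$ requires only $R\ge a$ and $N\le1$. No condition on
the radial metric function is needed.

\subsection{Surface brightness}

Optically thin spherical flows around an Ellis wormhole are known to form a
bright ring with a dimmer interior \cite{Ohgami}. We need a statement that
covers flattened galaxies with unknown light distributions. Call an emissivity
$j\ge0$ \emph{oblate} if it depends only on $\ell$ and $|\cos\theta|$ and is
non-increasing in $|\cos\theta|$. Its radial dependence is arbitrary on both
sides of the throat. Sums of spherical bulges, flattened bulges and discs
concentrated towards the plane are all of this type. We absorb the factors of
$N$ into $j$ and neglect Doppler boosting, which is of order $v$.

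\begin{theorem}\label{th:light}
Let $I(X)$ be the major-axis brightness of an optically thin, oblate source in
the metric (\ref{eq:family}). Let $0\le X_1<X_2<a$. Then $I(X_2)\ge I(X_1)$
whenever
\begin{equation}
X_1=0\qquad\text{or}\qquad
\Gamma(X_1/a)+\Gamma(X_2/a)\le\frac{\pi}{2} .
\label{eq:twopoint}
\end{equation}
In particular, $I$ is non-decreasing on $[0,\kappa_1a]$, and $I(X)<I(0)$ implies
$a\le X$. For $N=h=1$ and $i<\pi/2$, condition (\ref{eq:twopoint}) cannot be
weakened.
\end{theorem}

\begin{proof}
Both rays cross every sphere of the static region exactly once. By
Eqs.~(\ref{eq:rays}) and (\ref{eq:theta}),
\begin{equation}
I(X)=\int\frac{j\big(\ell,\,|\cos i\,\cos\psi(\ell,X)|\big)}
{\sqrt{1-X^2/\rho^2}}\,d\ell .
\label{eq:I}
\end{equation}
The factor $(1-X^2/\rho^2)^{-1/2}$ increases with $X$. Writing
$\psi_n=\psi(\ell,X_n)$, it therefore suffices to show that
$|\cos\psi_2|\le|\cos\psi_1|$ at every $\ell$.

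If $X_1=0$, then $\psi_1=0$ and this is immediate. Otherwise,
Eq.~(\ref{eq:psi}) gives $\psi_1<\psi_2$, and Theorem~\ref{th:hole} gives
$\psi_1+\psi_2<\pi$. Thus $\psi_1<\psi_2<\pi-\psi_1$, and the inequality
follows.

Now let $N=h=1$ and suppose that (\ref{eq:twopoint}) fails. There is then a
sphere on which $\psi_1+\psi_2$ slightly exceeds $\pi$, so that
$|\cos\psi_2|>|\cos\psi_1|$. Confine the emission to a thin shell there, and to
values of $|\cos\theta|$ below a threshold lying between those of the two rays.
This oblate source has $I(X_1)>0=I(X_2)$.
\end{proof}

The theorem tolerates bounded departures from its assumptions. If the emissivity
multiplied by the dust transmission lies between $j$ and $Qj$ for some oblate
$j$, the same proof gives $I(X_2)\ge I(X_1)/Q$.

For a spherical source, blurring can also be included. Equation~(\ref{eq:I}) is
then a power series in $b^2$ with non-negative coefficients, so the image is
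subharmonic for $b<a$. After convolution with any point-spread function
supported within a radius $w$, it remains subharmonic for $b<a-w$. It cannot
have a strict local maximum there.

\section{Observational Application: Galactic Nuclei}
\label{sec:obs}

\subsection{Approach}

Theorems~\ref{th:hole}, \ref{th:drift} and \ref{th:light} are inequalities, so
they can be applied to published measurements without a fit. We state the input
to each limit explicitly. No data have been re-reduced.

\subsection{Target galaxy: NGC~7331}

We adopt the distance of $14$~Mpc used in Ref.~\cite{RSR}, so that
$1''=67.9$~pc, and the inclination $i=76^\circ$ \cite{deBlok}. The fitted
central mass of $2.59\times10^{10}M_\odot$ corresponds to
$M=1.2\times10^{-3}$~pc. The fitted object is thus a wormhole with
$a/M\simeq8\times10^5$ and an angular radius of $15.2''$, and the galactic limit
applies. Such an object would have three consequences.

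\begin{itemize}
\item No light from the disc would reach the major axis within
$\kappa_1a=0.49$~kpc. The curve fitted in Ref.~\cite{RSR} starts at $0.05$~kpc.
Its inner points could not represent disc rotation at those positions. We do not
derive a limit from them, since they may be affected by beam smearing.

\item The disc would appear strongly lopsided. Solve Eq.~(\ref{eq:sn}) for
$R=6$~kpc, with $\psi=14^\circ$ and $\psi=166^\circ$. The ring extends
$1.44$~kpc along the minor axis on the near side and $2.38$~kpc on the far side.

\item By Theorem~\ref{th:light}, the major-axis brightness could not decline
anywhere within $7''$ of the centre. It could not fall below its central value
within $15''$.
\end{itemize}

The last prediction contradicts the $K$-band photometry, which shows a centrally
concentrated bulge with an effective radius of about $10''$ \cite{Prada}. For an
oblate bulge, the kiloparsec value is therefore excluded.

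Higher resolution gives a stronger limit. NGC~7331 is included in the Hubble
Space Telescope surveys of Refs.~\cite{Scarlata,Hughes}. The first measures
nuclear slopes between $0.1''$ and $0.5''$, corrected for the point-spread
function. The second presents near-infrared profiles, which are less affected by
dust. We adopt one qualitative input on these scales: the intrinsic major-axis
brightness is lower at $X_2=0.5''=33.9$~pc than at $X_1=0.2''$. We use no fitted
profile parameters, and the following limit is conditional on this input.

If $X_2/a\le0.645$, then $X_1/a\le0.258$, and
\begin{equation}
\Gamma(X_1/a)+\Gamma(X_2/a)\le\Gamma(0.258)+\Gamma(0.645)
\simeq0.412+1.154<\frac{\pi}{2}.
\end{equation}
Theorem~\ref{th:light} would then forbid the decline. Hence $a<X_2/0.645$, that
is,
\begin{equation}
\boxed{a<53\ \mathrm{pc}\qquad(\text{NGC 7331}).}
\label{eq:7331}
\end{equation}
Comparing $X_2$ with the centre itself gives $a\le34$~pc. We prefer
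Eq.~(\ref{eq:7331}), which does not rely on the unresolved central brightness.

\subsection{Target galaxy: NGC~4258}

The water masers of NGC~4258 lie in a thin disc inclined at about
$81^\circ$--$91^\circ$, which we treat as edge-on. At a distance of $7.2$~Mpc,
the main group of high-velocity features spans $0.17$--$0.28$~pc and follows
Kepler's law to about $1\%$ \cite{Herrnstein}.

The drifts of these features are small. They are conventionally quoted as
offsets from the midline, with a scatter of $4.9^\circ$ \cite{Bragg,Herrnstein}.
We use these offsets only as a record of $\mathcal A$. Allowing twice the
scatter at the inner edge of the group, we take $b=0.17$~pc and
$\mathcal A\le0.18$. Theorem~\ref{th:drift} gives
\begin{equation}
\boxed{a\lesssim0.26\ \mathrm{pc}\qquad(\text{NGC 4258}).}
\label{eq:4258}
\end{equation}

Weaker features trace the rotation curve inwards to about $0.11$~pc
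\cite{Argon}. If they lie at $\psi=\pi/2$ on the observer's side of the throat,
Theorem~\ref{th:hole} lowers the limit to $0.11/\kappa_2\simeq0.14$~pc for the
family (\ref{eq:family}).

\section{Results}
\label{sec:results}

Table~\ref{tab:limits} compares the limits with the earlier estimate. For
NGC~7331 the upper limit is about twenty times smaller than the value fitted in
Ref.~\cite{RSR}. The purely kinematic limit for NGC~4258 is about four thousand
times smaller, although $a$ need not be the same in different galaxies. Both
limits allow $a=0$. Neither involves a model of the disc, bulge or halo mass.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The bounce parameter in external galaxies.}
\label{tab:limits}
\begin{tabular}{@{}llll@{}}
\toprule
Galaxy & Input & Main assumption & $a$ (pc)\\
\midrule
NGC 7331 \cite{RSR} & rotation curve & flat-space force balance & $1035\pm119$\\
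NGC 7331 & decline over $0.2''$--$0.5''$ & oblate, optically thin & $<53$\\
NGC 4258 & maser drift & edge-on circular orbit & $\lesssim0.26$\\
\bottomrule
\end{tabular}
\end{table}

The term fitted in Ref.~\cite{RSR} is the velocity of a Plummer sphere in flat
space. Its scale of $1.035$~kpc may describe part of the central mass of the
galaxy, but it is not the radius of a throat.

The orbit of S2 gives much smaller limits for Sgr~A* \cite{DellaMonica}, and we
do not improve on them. The present tests apply to galaxies in which individual
stellar orbits cannot be followed.

Theorem~\ref{th:inverse} is not restricted to black bounces. The radial metric
function, which a rotation curve leaves undetermined \cite{Lake,FaberVisser}, is
fixed by the same spectral line once that line is mapped in two dimensions. For
ordinary galactic matter the required distortion is of order $v^2$ and is too
small to measure. For a throat it is of order $a^2/R^2$.

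\section{Conclusions and Discussion}
\label{sec:conc}

A black bounce does not give a galactic disc a solid-body core. It removes the
centre of the observed rotation curve, deforms the images of the rings, and
prevents an oblate galaxy from having a central brightness peak. We have shown
that the deformation determines the full metric on the disc, and that
Eq.~(\ref{eq:aexact}) gives the bounce parameter from a single contour. The
accompanying inequalities exclude the kiloparsec throat reported for NGC~7331.
With the stated observational inputs, they give $a<53$~pc in that galaxy and
$a\lesssim0.26$~pc in NGC~4258.

These numbers are limits derived from published summaries and carry no formal
confidence level. The inversion assumes a thin, planar disc with circular orbits
and a known centre, and we have not applied it to a data cube. Doing so will
require a treatment of noise, beam smearing and non-circular motion. Resolved
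molecular discs in nearby nuclei are suitable targets, since each of their rings
provides a separate estimate of the same parameter.

\end{document}
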